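\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\journal{}

\begin{document}
\begin{frontmatter}
\title{Higher orders of the $1/N$ expansion for irreducible tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\geq3$, and consider a random tensor in an irreducible representation of $O(N)$ of rank $r$, with complete graph interaction. For $r=3$ and $r=5$ its two-point function is known to have a $1/N$ expansion whose leading term counts melonic graphs. We describe all further terms, for every rank and every representation. By Theorem~\ref{thm:main}, each order arises from finitely many graphs by inserting ladders and two-point subgraphs. It is a rational function of the coupling constant and the leading term, and it converges in the disc of convergence of the leading term. The proof rests on an expansion of the traceless projector in Brauer diagrams, obtained by the method that Dipper, Hu and Stoll used for the BMW symmetrizer.
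\end{abstract}

\begin{keyword}
Brauer algebra \sep traceless projector \sep random tensor \sep $1/N$ expansion
\MSC 81T18 \sep 20G05 \sep 05A15
\end{keyword}
\end{frontmatter}

\section{Introduction}

The Feynman graphs of a matrix model are sorted by genus. Although their total number grows factorially, those of a fixed genus give a convergent series. For tensors whose indices are distinguished by colours, the leading graphs are the melonic ones \cite{BGRR}, and the other orders were classified by Gurau and Schaeffer \cite{GS}. They showed that each order comes from finitely many schemes by inserting melons and ladders, and so has an algebraic generating function. This classification has been carried over to several other models with coloured or oriented strands \cite{FT,BCTV,BNT}.

A tensor in an irreducible representation of a single group $O(N)$ has no colours, and even the existence of its $1/N$ expansion is delicate. Klebanov and Tarnopolsky \cite{KT} conjectured it for symmetric traceless tensors of rank three. It was proved in rank three by Benedetti, Carrozza, Gurau and Kolanowski \cite{BCGK} and by Carrozza \cite{C}, and in rank five by Carrozza and Harribey \cite{CH}. These papers identify the leading term. As far as we know, the higher terms have not been classified for any irreducible model, and it was not known whether they all converge, even in rank three.

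We prove the analogue of the Gurau--Schaeffer theorem for all irreducible representations of all ranks $r\geq3$, see Theorem~\ref{thm:main}. Along the way we have to establish the melonic leading term in this generality. The main step is Proposition~\ref{prop:linear}: once two-point subgraphs are removed and ladders are shortened, the power of $1/N$ carried by a graph grows linearly with its size.

Our starting point is the computation of the symmetrizer of the Birman--Murakami--Wenzl algebra by Dipper, Hu and Stoll \cite{DHS}. They sort the basis tangles by their number $f$ of horizontal edges and use the vanishing of the symmetrizer against $E_1$ to pass from layer $f-1$ to layer $f$. In the classical limit the symmetrizer is the propagator of the symmetric traceless model, and each step of their recursion costs a factor of order $1/N$. The same argument applies to every propagator (Lemma~\ref{lem:projector}). We then order the vertices of a Feynman graph and count its faces by their turning points. The factor $N^{-f}$ pays exactly for the turning points made by horizontal edges. The vanishing against the contractions cancels the terms in which these edges would come at no further cost.

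We point out that other formulas for traceless projectors are available \cite{BGH}, and that the size of their coefficients is also used in \cite{BCGK,CH}. The bounds in those two papers come from deleting subgraphs case by case, which we avoid. Our treatment of cut vertices reads a graph as a product of operators, an idea due to Mingo and Speicher \cite{MS} for graphs of matrices.

\section{Preliminaries}

Throughout, $r\geq3$ is fixed, $q=r+1$, $V=\mathbb R^N$, and $N$ is large. All $O$-estimates refer to $N\to\infty$ with the graph fixed.

Let $S$ be a finite set of \emph{slots}. A pairing $\pi$ of $S$ defines a tensor $\delta_\pi\in V^{\otimes S}$, a product of Kronecker symbols. The inner product $\langle\delta_\pi,\delta_{\pi'}\rangle$ is $N$ to the number of cycles of $\pi\cup\pi'$. If $S=X\sqcup Y$ and $t$ pairs join $X$ to $Y$, then $\delta_\pi$, viewed as a map $V^{\otimes X}\to V^{\otimes Y}$, has operator norm $N^{|S|/4-t/2}$.

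\begin{lemma}[\cite{Br,We}]\label{lem:fft}
For $N\geq|S|/2$ the tensors $\delta_\pi$ form a basis of the $O(N)$-invariants in $V^{\otimes S}$.
\end{lemma}

The Gram matrix of the $N^{-|S|/4}\delta_\pi$ tends to the identity. Hence the coefficients of an invariant $u$ in this basis are $O(N^{-|S|/4}\|u\|)$.

A \emph{Brauer diagram} $d$ is a pairing of two rows of $r$ slots, viewed as an operator on $V^{\otimes r}$. Pairs inside a row are \emph{horizontal edges}, and $f(d)$ is their number in either row. Let $E_{ij}$ be the diagram with the horizontal edge $\{i,j\}$ in both rows and all other strands vertical.

Let $\Pi$ be the orthogonal projector onto the traceless tensors $\bigcap\ker E_{ij}$. Let $\varepsilon=\sum\varepsilon_\sigma\sigma$ be a self-adjoint primitive idempotent of $\mathbb R\mathfrak S_r$. Then $P=\varepsilon\Pi$ is an orthogonal projector. Its image $R$ is a nontrivial, absolutely irreducible $O(N)$-module, and every irreducible representation of rank $r$ arises in this way \cite{We}. Put $D=\dim R$.

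\begin{defn}
Take $q$ \emph{legs} with $r$ slots each. A pairing of these slots is \emph{complete} if any two distinct legs are joined by exactly one pair. Its pairs are called \emph{corners}. Let $w=\sum w_\pi\delta_\pi$ be a nonzero combination of complete pairings, with real coefficients independent of $N$, which is fixed by $\varepsilon^{\otimes q}$ and by the permutations of the legs. Put
\[
W=N^{-r(r-1)/4}P^{\otimes q}w,\qquad I(T)=\tfrac1q\langle W,T^{\otimes q}\rangle .
\]
For a standard Gaussian vector $T\in R$, define formal power series in $g$ by
\[
Z=\mathbb E\,e^{gI(T)},\qquad
\Gamma=\frac{\mathbb E\,\|T\|^2e^{gI(T)}}{D\,Z}=1+\frac qD\,g\frac{d}{dg}\log Z .
\]
We call $\Gamma$ the \emph{two-point function}.
\end{defn}

The invariance of $w$ is no restriction, since projecting and averaging $w$ does not change $I$. For $r=3,5$ we obtain the models of \cite{BCGK,C,CH}.

A \emph{graph} will be connected and $q$-regular, with loops and multiple edges allowed. We write $n(G)$ for its number of vertices, and $\Aut G$ for its automorphism group, acting on half-edges. The \emph{amplitude} $A(G)$ is obtained by putting $W$ at each vertex and contracting along the edges. A graph is a \emph{skeleton} if every partition of its vertices into two nonempty sets is crossed by at least three edges. The skeleton with two vertices and $q$ parallel edges is denoted by $\Theta$.

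By Wick's theorem, $\log Z=\sum_G(r!\,g)^{n(G)}A(G)/|\Aut G|$. By Schur's lemma, a subgraph attached by one edge contributes zero, and a two-point subgraph contributes a scalar. Dyson's equation and the two-particle irreducible expansion of the self-energy therefore take the following form.

\begin{lemma}[\cite{CJT}]\label{lem:skeleton}
We have $\Gamma=1+\Phi(g\Gamma^{q/2})$, where
\[
\Phi(y)=\frac qD\sum_{G\text{ skeleton}}\frac{n(G)\,(r!\,y)^{n(G)}}{|\Aut G|}\,A(G).
\]
\end{lemma}

If $q$ is odd, then $n(G)$ is even, so only integer powers of $\Gamma$ occur. Finally, we need the following fact about multigraphs.

\begin{lemma}[\cite{LEC}]\label{lem:st}
Let $B$ be a connected loopless multigraph with at least two vertices and no cut vertex. Its vertices can be ordered so that each one except the first has an earlier neighbour, and each one except the last has a later neighbour. The first vertex, or the last one, can be prescribed.
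\end{lemma}

\section{Higher orders of the $1/N$ expansion}

We begin with the propagator, following the method of \cite{DHS}.

\begin{lemma}\label{lem:projector}
We have $P=\sum_dP_d\,d$, where $P_d$ is a rational function of $N$ and $P_d=O(N^{-f(d)})$. If $d$ is a permutation, then $P_d=\varepsilon_d$.
\end{lemma}

\begin{proof}
Write $\Pi=\sum\Pi_d\,d$ by Lemma~\ref{lem:fft}. The tensor product of $r$ distinct basis vectors is fixed by $\Pi$ and killed by all $d$ with $f(d)>0$. So the identity has coefficient $1$, and the other permutations have coefficient $0$.

For each $d$ with $f(d)>0$, choose a horizontal edge $\{i,j\}$ in its input row. Then $dE_{ij}=Nd$. If $d'\neq d$ and $d'E_{ij}$ is a multiple of $d$, then $d'E_{ij}=d$ and $f(d')\geq f(d)-1$. The coefficient of $d$ in $\Pi E_{ij}=0$ therefore gives
\[
N\,\Pi_d+\sum_{d'\neq d,\ d'E_{ij}=d}\Pi_{d'}=0 .
\]
For the vector $\tau=(\Pi_d)_{f(d)>0}$ this is a system $(N+B)\tau=\beta$, with $B$ and $\beta$ independent of $N$. Here $\beta_d=0$ unless $f(d)=1$, and $B_{dd'}=0$ unless $f(d')\geq f(d)-1$. Thus $\tau=\sum_{k\geq0}(-B)^k\beta/N^{k+1}$ is rational in $N$, and $(B^k\beta)_d=0$ for $k+1<f(d)$. Multiplication by $\varepsilon$ preserves $f$, and the lemma follows.
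\end{proof}

\begin{remark}
For symmetric traceless tensors, the classical limit of the main theorem of \cite{DHS} gives the exact values
\[
P_d=\frac1{r!}\prod_{j=1}^{f(d)}\frac{-2j}{N+2r-2j-2}.
\]
\end{remark}

By Lemma~\ref{lem:projector}, $A(G)$ is a rational function of $N^{1/2}$. We write $\deg A(G)\in\frac12\mathbb Z\cup\{-\infty\}$ for its order of growth in $N$.

\begin{lemma}\label{lem:mu}
We have $D=\varepsilon_1N^r+O(N^{r-1})$ with $\varepsilon_1>0$. The contribution of $\Theta$ to $\Phi$ is $\mu_Ny^2$, where
\[
\mu_N=r!\,\frac{\|W\|^2}{D}=\mu+O(1/N),\qquad \mu=\frac{r!}{\varepsilon_1}\sum_\pi w_\pi^2>0 .
\]
\end{lemma}

\begin{proof}
We have $D=\tr P$, and $\tr d=O(N^{r-1})$ for $d\neq1$. Moreover $\varepsilon_1=\sum\varepsilon_\sigma^2$.

No corner joins a leg to itself. So every cycle in $\langle\delta_\pi,(d_1\otimes\dots\otimes d_q)\delta_{\pi'}\rangle$ contains at least two of the $qr$ corners of $\pi$ and $\pi'$. With Lemma~\ref{lem:projector} this gives
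\[
\langle w,P^{\otimes q}w\rangle=\langle w,w\rangle+O(N^{qr/2-1})=N^{qr/2}\sum w_\pi^2+O(N^{qr/2-1}).
\]
Finally, $A(\Theta)=\|W\|^2$ and $|\Aut\Theta|=2\,q!$.
\end{proof}

The next lemma deals with loops and cut vertices.

\begin{lemma}\label{lem:decorated}
Divide the legs of $W$ into sets $U_1,\dots,U_h,X,Y$, where $2\leq|U_i|\leq q-2$. Let $u_i\in R^{\otimes U_i}$ be invariants with $\|u_i\|=O(N^{r/2})$. Let $W'\colon R^{\otimes X}\to R^{\otimes Y}$ be the contraction of $W$ with all $u_i$. Put $\eta=\frac12$ if $h>0$, and $\eta=0$ otherwise.
\begin{enumerate}
\item If $X$ and $Y$ are nonempty, then $W'$ has operator norm $O(N^{-\eta})$.
\item If $X$ is empty and $|Y|\geq2$, then $\|W'\|=O(N^{r/2-\eta})$.
\item If $X$ and $Y$ are empty, then $W'=O(N^{r-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m_i=|U_i|$, $m=\sum m_i$ and $s=|X|+|Y|=q-m$. The projectors on the legs in $U_i$ fix $u_i$ and can be dropped. Expand $w$ and the $u_i$ in pairings. The coefficients of $u_i$ are $O(N^{r/2-rm_i/4})$.

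Each term of the contraction consists of $F$ cycles and a pairing $\tau$ of the remaining slots. Let $t$ be the number of pairs of $\tau$ joining $X$ to $Y$. If $\tau$ has a pair inside one leg, then the projector on that leg kills the term. Otherwise the term has norm $O(N^e)$, where
\[
e=-\frac{r(r-1)}4+\frac{hr}2-\frac{rm}4+F+\frac{rs}4-\frac t2
=\frac{r+hr-mr-t}2+F .
\]
The cycles use only the $\binom m2$ corners within $\bigcup U_i$. A cycle with just one corner uses a corner within a single $U_i$. Hence $2F\leq\binom m2+\sum\binom{m_i}2$. Since $m_i(q-m_i)\geq2r-2$ and $2h\leq m$, we obtain
\[
4e\leq2r-2t-ms+\sum_i\bigl(2r-m_i(q-m_i)\bigr)\leq2r-2t-m(s-1).
\]
Note that $m\geq2$ if $h>0$.

In (1), suppose first that $X$ or $Y$ is a single leg. Then $t=r$, so $4e\leq-m$. Otherwise $s\geq4$ and $t\geq|X||Y|\geq s$, so $4e\leq m(3-s)-2\leq-2$. In (2) we have $4e\leq2r-m$. In (3) we have $4e\leq3r+1\leq4r-2$.
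\end{proof}

Let $\nu(G)$ be the number of vertices of $G$ that are cut vertices or carry a loop.

\begin{prop}\label{prop:cut}
Every skeleton satisfies $\deg A(G)\leq r-\nu(G)/2$.
\end{prop}

\begin{proof}
A loop is the invariant $\mathrm{id}\in R\otimes R$, of norm $D^{1/2}$. So the case $n(G)=1$ is Lemma~\ref{lem:decorated}(3).

Otherwise fix a block $B_0$ of $G$; loops are not counted as blocks. A \emph{branch} at a vertex $v$ is a component $H$ of $G-v$ that does not meet $B_0$. Contracting its vertices gives an invariant $u_H$, with one leg for each edge from $H$ to $v$. Let $\nu(H)$ count the vertices of $H$ that contribute to $\nu(G)$. We show by induction on the size of $H$ that $\|u_H\|=O(N^{(r-\nu(H))/2})$.

The edges from $H$ to $v$ lie in one block $B$. Order $B$ by Lemma~\ref{lem:st}, with $v$ last. Every vertex of $B$ has at least two edges in $B$, because $G$ has no bridge. Contract each vertex of $B-v$ with its loops and branches. The first vertex then gives a vector as in Lemma~\ref{lem:decorated}(2). Each later one gives a map as in Lemma~\ref{lem:decorated}(1), from its edges to earlier vertices to its edges to later ones. The tensor $u_H$ arises by applying these maps, tensored with identities, to that vector. Multiplying the norms proves the claim.

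The same argument applies to $B_0$, with Lemma~\ref{lem:decorated}(2) used for both the first and the last vertex.
\end{proof}

We now order the vertices of a graph $G$ in an arbitrary way and direct each edge that is not a loop upwards. A leg is \emph{incoming} if it is the upper end of such an edge or belongs to a loop, and \emph{outgoing} otherwise. Let $k(v)$ be the number of incoming legs at $v$, and put
\[
\sigma=\#\{\text{loops}\}+\#\{v: k(v)\in\{0,q\}\},\qquad M=\#\{v:2\leq k(v)\leq r-1\}.
\]

Expanding $w$ at each vertex and $P$ on each edge writes $A(G)$ as a sum over \emph{configurations}. A configuration consists of a complete pairing at each vertex and a Brauer diagram $d_e$ on each edge $e$. Its cycles are called \emph{faces}. An edge is \emph{broken} if $f(d_e)>0$.

A face changes its direction at two kinds of places.
\begin{itemize}
\item A \emph{peak} is a corner between two incoming legs, or a horizontal edge of $d_e$ at the lower end of a non-loop $e$.
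\item A \emph{valley} is a corner between two outgoing legs, a horizontal edge of $d_e$ at the upper end of a non-loop $e$, or one of the $r$ strands of a loop.
\end{itemize}
Peaks and valleys alternate along a face, and every face has a peak. A face is \emph{simple} if it has only one peak. It then consists of two arcs descending from its peak to its valley. Let $\Delta$ be the number of peaks minus the number of faces. At most $4\Delta$ peaks and valleys lie on faces that are not simple.

\begin{lemma}\label{lem:faces}
The amplitude $A(G)$ is the sum over a subset of the configurations, which we call \emph{surviving}. For each of them the following hold.
\begin{enumerate}
\item No simple face passes through two slots of the same outgoing leg. In particular, every broken non-loop has a peak on a face that is not simple.
\item Its contribution is $O(N^{r\sigma/2-\Delta-M/2})$.
\end{enumerate}
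\end{lemma}

\begin{proof}
Let $e$ be a non-loop with lower end $x$. Call $e$ \emph{traced} if two of its slots at $x$ are joined by a strand that uses only edges with both ends at most $x$. A configuration survives if no edge is traced.

List the edges in the order of their upper ends. Whether $e$ is the first traced edge depends only on the pairings at the vertices and on the diagrams on the edges before $e$. Fix these data so that $e$ is the first traced edge, and sum over the remaining diagrams. The result contains a copy of $P$ with two slots of one row contracted, so it is zero. Hence the configurations that do not survive cancel.

If a simple face passes through two slots of an outgoing leg, then its arcs descend from these slots to its valley. The edge at that leg is therefore traced. This proves (1).

For (2), let $F$ be the number of faces. We have
\[
\binom k2+\binom{q-k}2=\binom r2-(k-1)(r-k).
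\]
Counting all peaks and valleys thus gives
\[
2(F+\Delta)=n(G)\binom r2-\sum_v(k(v)-1)(r-k(v))
+2\sum_{e\text{ non-loop}}f(d_e)+r\,\#\{\text{loops}\}.
\]
The product $(k-1)(r-k)$ equals $-r$ for $k\in\{0,q\}$ and $0$ for $k\in\{1,r\}$. It is at least $1$ otherwise. By Lemma~\ref{lem:projector}, the configuration contributes $O(N^{F-\sum f(d_e)-n(G)r(r-1)/4})$, and (2) follows.
\end{proof}

Let $G$ be a skeleton with $n(G)\geq3$. No two of its vertices are joined by $r$ or more edges. Two vertices joined by exactly $r-1$ edges form a \emph{rung}. The four other half-edges of a rung lead out of it, and deleting the rung leaves a connected graph. Indeed, otherwise there would be a cut with at most two edges.

\begin{prop}\label{prop:leading}
Every skeleton $G\neq\Theta$ satisfies $\deg A(G)\leq r-\frac12$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:cut} we may assume that $\nu(G)=0$, and then $n(G)\geq3$.

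If $G$ has a rung, contract it, apply Lemma~\ref{lem:st} with the rung first, and expand it again. Then $\sigma=2$, and the second vertex has $k=r-1$. So $M>0$, and Lemma~\ref{lem:faces} applies.

If $G$ has no rung, order it by Lemma~\ref{lem:st}, so that $\sigma=2$. Suppose that a surviving configuration has $\Delta=M=0$. Then all faces are simple and no edge is broken. Let $z$ be the first vertex with $k(z)\geq2$, so that $k(z)\geq r$. Let $x$ be the last of its earlier neighbours, and let $o$ be an edge from $x$ to $z$.

At least $r-1$ strands of $o$ have a peak at $z$. Since $k(x)\leq1$, at least $r-2$ of these have their valley at $x$. The second arcs of these faces leave $z$ along distinct edges other than $o$, and they do not descend below $x$. So these edges also come from $x$. Thus $x$ and $z$ are joined by at least $r-1$ edges, a contradiction.
\end{proof}

From now on let $n(G)\geq5$. Two disjoint rungs are \emph{consecutive} if they are joined by two edges without a common vertex.

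A third edge between consecutive rungs would give a cut with at most two edges. It follows that a rung which is consecutive to another one meets no further rung. It also follows that a rung is consecutive to at most two others. So the rungs having a consecutive rung form disjoint paths and cycles.

A cycle exhausts $G$, and we then call $G$ a \emph{closed ladder}. A maximal path of $L\geq2$ rungs is a \emph{ladder} of length $L$. The four remaining half-edges of a ladder lead out of it, again because $G$ is a skeleton.

\begin{lemma}\label{lem:ladders}
Suppose that $G$ is not a closed ladder. Changing the lengths of its ladders to arbitrary values $\geq2$ gives a skeleton with at least five vertices, whose ladders are exactly the modified ones.
\end{lemma}

\begin{proof}
A cut separating the two vertices of a rung in a ladder contains the $r-1\geq2$ edges of that rung and at least one more edge of the ladder. So a cut with at most two edges either avoids a ladder or crosses it between two consecutive rungs. The existence of such a cut does not depend on the lengths.

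A ladder has at least four vertices, and there is a vertex outside it. The edges at the ends of the ladders do not change. So no new rungs or consecutive pairs appear, apart from those inserted.
\end{proof}

The \emph{reduction} $G^\circ$ of $G$ is obtained by giving every ladder length two. We shall bound the size of $G^\circ$ in terms of $\sigma$, $M$ and $\Delta$, for a suitable order.

Choose a maximal family of pairwise disjoint rungs. It contains all rungs of all ladders. Contract these rungs to get a multigraph $\widehat G$, whose vertices we call \emph{units}. A unit is a chosen rung or a \emph{plain} vertex. A rung is not a cut vertex of $\widehat G$, so $\widehat G$ has at most $1+q\nu(G)$ blocks.

Direct each block by Lemma~\ref{lem:st}. The resulting orientation is acyclic, so we can order the units compatibly with it. Now replace each rung by its two vertices, one immediately after the other. If the rung has both entering and leaving edges, we arrange that the first vertex has an entering edge and the second a leaving edge. This is possible because each vertex carries two of the four edges. For this order of $G$ we have
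\begin{equation}\label{eq:sigma}
\sigma\leq2(1+q\nu(G))+q\nu(G).
\end{equation}

Fix a surviving configuration. A vertex $v$ is \emph{good} if
\begin{itemize}
\item $k(v)\in\{1,r\}$,
\item $v$ meets no loop and no broken edge, and
\item every face with a peak or a valley at a corner of $v$ is simple.
\end{itemize}
A unit is good if its vertices are good, and \emph{bad} otherwise. By Lemma~\ref{lem:faces}(1), the number $b$ of bad units satisfies
\begin{equation}\label{eq:bad}
b\leq\sigma+M+8\Delta .
\end{equation}
A good plain vertex is a \emph{fork} if $k=1$, and a \emph{join} if $k=r$. Joins and good rungs are called \emph{receivers}. The \emph{top} of a face is the last unit that it visits.

\begin{lemma}\label{lem:receiver}
Let $z$ be a receiver.
\begin{enumerate}
\item If an edge enters $z$, then at least $r-1$ of its $r$ strands lie on faces with top $z$.
\item If $z$ is a rung, then each of its two vertices carries one entering and one leaving edge. At least $r-1$ strands pass through $z$ from one leaving edge to the other.
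\item A fork sends at most $r-2$ edges to $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a join. Each incoming leg forms $r-1$ corners with the other incoming legs. These are peaks of simple faces, which gives (1). If a fork sent $r-1$ edges to $z$, then our family of rungs would not be maximal. This gives (3).

Now let $z$ be a rung with vertices $u<v$. Since $k(u)\leq2$ and $k(v)\geq2$, we have $k(u)=1$ and $k(v)=r$. So $u$ carries an entering edge $e_1$ and a leaving edge $e_3$, and $v$ carries an entering edge $e_2$ and a leaving edge $e_4$.

Let $i$ be one of the $r-1$ inner edges. The corner $(e_2,i)$ at $v$ is the peak of a simple face. One arc of this face descends along $e_2$ to below $u$. So the other arc cannot turn at $u$, and it continues along $e_1$. This gives $r-1$ distinct simple faces with top $z$ that use both $e_1$ and $e_2$, and proves (1). In the same way, the face with valley $(e_3,i)$ at $u$ rises above $v$ along $e_3$. Its other arc therefore leaves along $e_4$, which proves (2).

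Suppose that $e_1$ and $e_2$ come from the same fork $x$. Both arcs of each of the above $r-1$ faces descend to $x$. By Lemma~\ref{lem:faces}(1), they cannot both continue along the edge entering $x$. So each of these faces has its valley at the corner $(e_1,e_2)$ of $x$. This is impossible, as $r-1\geq2$. Hence $x$ sends at most $1\leq r-2$ edges to $z$.
\end{proof}

An edge from a fork to a receiver is called a \emph{side edge}.

\begin{lemma}\label{lem:chain}
A fork has at most $r-1$ side edges. If $x_1\to\dots\to x_\ell$ is a directed path of forks, each with exactly $r-1$ side edges, then $\ell\leq r(r+2)$.
\end{lemma}

\begin{proof}
Let $x$ be a fork with at least $r-1$ side edges. Let $z(x)$ be the first receiver entered by one of them, and let $o$ be an edge from $x$ to $z(x)$. If a side edge $o'$ of $x$ enters a later receiver, then the face through the corner $(o,o')$ has its top after $z(x)$. By Lemma~\ref{lem:receiver}(1) there is at most one such $o'$. By Lemma~\ref{lem:receiver}(3) there is at least one, and there are at least two if $x$ has $r$ side edges.

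So $x$ has exactly $r-1$ side edges, and all other strands of $o$ lie on faces with top $z(x)$. In particular, there are faces $\alpha(x)$ and $\beta(x)$ with top $z(x)$ such that
\begin{itemize}
\item $\alpha(x)$ runs along the edge entering $x$, and
\item $\beta(x)$ runs along the leaving edge of $x$ that is not a side edge.
\end{itemize}

Now consider the path, and put $z_i=z(x_i)$. Exactly one corner of $x_i$ involves no side edge. Let $\gamma_i$ be the face through it. Then
\begin{equation}\label{eq:top}
\text{every face through $x_i$ other than $\gamma_i$ has top at least $z_i$.}
\end{equation}
Let $z$ be the first of the units $z_i$. We claim that $\gamma_i$ has top $z$ whenever $z_i\neq z$. Choose $j$ nearest to $i$ with $z_j=z$. If $j<i$, follow $\beta(x_j)$ up the path. By \eqref{eq:top}, it passes each of $x_{j+1},\dots,x_i$ at the corner without side edges, so it equals $\gamma_i$. If $j>i$, follow $\alpha(x_j)$ down the path instead.

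Suppose that $z_i\neq z$ and $z_{i+1}\neq z$. The face $\beta(x_i)$ passes through $x_{i+1}$ and has top $z_i$, so it is not $\gamma_{i+1}$. Hence $z_i\geq z_{i+1}$ by \eqref{eq:top}. The face $\alpha(x_{i+1})$ gives the opposite inequality. So $z_i=z_{i+1}$.

At most $r$ edges enter any receiver. Thus at most $r$ indices have $z_i=z$, and the others form at most $r+1$ intervals, each of length at most $r$. This gives $\ell\leq r+r(r+1)$.
\end{proof}

\begin{lemma}\label{lem:count}
If $G$ is not a closed ladder, then $n(G^\circ)\leq C_1b$, where $C_1$ depends only on $r$.
\end{lemma}

\begin{proof}
Each fork has one entering edge, so the forks and the edges between them form a rooted forest. Mark the forks that send an edge to a bad unit. There are at most $qb$ of them.

By Lemma~\ref{lem:chain}, every leaf of the forest is marked. So at most $qb$ forks have two or more children. An unmarked fork with one child has $r-1$ side edges. Such forks form paths with at most $r(r+2)$ vertices, and these paths lead to distinct marked or branching forks. Hence there are at most $2qb(1+r(r+2))=2q^3b$ forks.

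The number of leaving edges minus the number of entering edges is $r-1$ for a fork, $1-r$ for a join, and $0$ for a good rung. These numbers, together with those of the bad units, sum to zero. So there are at most $2q^3b+qb$ joins. The number $p$ of plain vertices is therefore at most $(4q^3+q+1)b$.

Call a ladder, or a chosen rung that lies in no ladder, a \emph{string}. Let $\rho$ be the last rung of a string in our order. Suppose that $\rho$ is good and that both its leaving edges enter good rungs.

If these rungs were different, then by Lemma~\ref{lem:receiver}(2) the edge entering the earlier one would have $r-1\geq2$ strands on faces with a later top. This contradicts Lemma~\ref{lem:receiver}(1). So both edges enter the same rung. By Lemma~\ref{lem:receiver}(2) this rung is consecutive to $\rho$, which contradicts the choice of $\rho$.

Thus $\rho$ is bad, or it sends an edge to a plain or bad unit. Hence there are at most $b+q(p+b)$ strings. Each of them contributes at most four vertices to $G^\circ$.
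\end{proof}

\begin{prop}\label{prop:linear}
There are constants $C,c>0$, depending only on $r$, such that
\[
\deg A(G)\leq C-c\,n(G^\circ)
\]
for every skeleton $G$ with $n(G)\geq5$ that is not a closed ladder.
\end{prop}

\begin{proof}
By \eqref{eq:bad} and Lemma~\ref{lem:count}, every surviving configuration has
\[
\Delta+\frac M2\geq\frac{b-\sigma}8\geq\frac{n(G^\circ)}{8C_1}-\frac\sigma8 .
\]
Lemma~\ref{lem:faces}(2) and \eqref{eq:sigma} now give
\[
\deg A(G)\leq C_2(1+\nu(G))-\frac{n(G^\circ)}{8C_1},
\]
with $C_2$ depending only on $r$. Adding $2C_2$ times the inequality of Proposition~\ref{prop:cut} eliminates $\nu(G)$.
\end{proof}

By Lemma~\ref{lem:mu} and Proposition~\ref{prop:leading}, each Taylor coefficient of $\Phi$ is a bounded rational function of $N^{1/2}$. By Lemma~\ref{lem:skeleton}, the same holds for $\Gamma$. We can therefore write
\[
\Phi=\sum_\omega N^{-\omega}\Phi_\omega(y),\qquad
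\Gamma=\sum_\omega N^{-\omega}\Gamma_\omega(g),\qquad \omega\in\tfrac12\mathbb Z_{\geq0}.
\]
Here $\Phi_0=\mu y^2$, so $\Gamma_0$ solves the melonic equation
\begin{equation}\label{eq:melonic}
\Gamma_0=1+\mu g^2\Gamma_0^{\,q}.
\end{equation}
This Fuss--Catalan series has nonnegative coefficients. Its radius of convergence $g_c$ is given by $\mu g_c^2=r^r/q^q$, and $\Gamma_0(g_c)=1+1/r$.

\begin{thm}\label{thm:main}
Let $r\geq3$, let $R$ and $w$ be arbitrary as above, and let $\omega\in\frac12\mathbb Z_{\geq0}$.
\begin{enumerate}
\item There is a finite list of graphs such that every skeleton with $\deg A(G)\geq r-\omega$ is a closed ladder or arises from a graph in the list by lengthening ladders.
\item The series $\Phi_\omega$ is a rational function of $y$, without poles in the disc $|\mu y^2|<1/r$.
\item The series $\Gamma_\omega$ is a rational function of $g$ and $\Gamma_0$. In particular, it is algebraic. It converges for $|g|<g_c$.
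\end{enumerate}
\end{thm}

\begin{proof}
(1) Take the skeletons with at most four vertices and the reductions with at most $(C+\omega-r)/c$ vertices, and apply Proposition~\ref{prop:linear}.

(2) A rung defines an operator $K$ on $R\otimes R$, with one input and one output at each of its vertices. By Schur's lemma, $W\colon R\to R^{\otimes r}$ is $(\|W\|^2/D)^{1/2}$ times an isometry. The operator $K$ is the composite of one such map and one adjoint, each tensored with an identity. So $\|K\|\leq\|W\|^2/D$. Put
\[
\xi=\mu y^2,\qquad \widetilde K=\frac{r\cdot r!}{\mu}K,\qquad\text{so that}\quad
\|\widetilde K\|\leq\frac{r\mu_N}\mu\longrightarrow r .
\]
Extend $\widetilde K$ by zero to $V^{\otimes2r}$. By Lemma~\ref{lem:projector} it is an element of the Brauer algebra on $2r$ strands, with coefficients rational in $N$. Let $Q_N(\xi)$ be the determinant of left multiplication by $1-\xi\widetilde K$ on this algebra.

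The algebra acts faithfully on $V^{\otimes2r}$, so the zeros of $Q_N$ are reciprocals of eigenvalues of $\widetilde K$. The coefficients of $Q_N$ are thus rational in $N$ and bounded. Hence $Q_N=Q+O(1/N)$, where $Q$ has no zeros in $|\xi|<1/r$. By the Cayley--Hamilton theorem, $Q_N(\xi)(1-\xi\widetilde K)^{-1}$ is a polynomial in $\xi$ and $\widetilde K$, with coefficients rational in $N$.

Fix a reduction $G^\circ$ with $j$ ladders. Let $G(L)$ be the skeleton in which they have lengths $L_1,\dots,L_j\geq2$, and put $|L|=\sum(L_i-2)$. By Lemma~\ref{lem:ladders}, $G(L)$ and $G(L')$ are isomorphic exactly when an automorphism of $G^\circ$ carries $L$ to $L'$. The order of $\Aut G(L)$ is that of the stabilizer of $L$ times $(r-1)!^{\,|L|}$, where the last factor permutes the edges of the added rungs. So the skeletons with reduction $G^\circ$ contribute
\[
\frac qD\;y\frac d{dy}\Bigl(\frac{(r!\,y)^{n(G^\circ)}}{|\Aut G^\circ|}
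\sum_L(r\cdot r!\,y^2)^{|L|}A(G(L))\Bigr)
\]
to $\Phi$. The sum over $L$ is the amplitude of $G^\circ$ with each ladder $K^2$ replaced by $K^2(1-\xi\widetilde K)^{-1}$.

There are two closed ladders with $L\geq3$ rungs, and each has $4L\,(r-1)!^{\,L}$ automorphisms. Let $\mathsf s$ be the flip of $R\otimes R$. Then the closed ladders contribute
\[
\frac q{2D}\tr\Bigl((\xi\widetilde K)^3(1-\xi\widetilde K)^{-1}(1+\mathsf s)\Bigr).
\]

Each of these contributions is a polynomial in $y$, with coefficients rational in $N^{1/2}$, divided by a power of $Q_N(\xi)$. On expanding in $N^{-1/2}$, every coefficient becomes a polynomial in $y$ divided by a power of $Q(\xi)$. By (1), only finitely many contributions reach the order $\omega$. This proves (2).

(3) For $\omega=0$ this follows from \eqref{eq:melonic}. Let $\omega>0$, put $y_0=g\Gamma_0^{q/2}$, and compare the coefficients of $N^{-\omega}$ in Lemma~\ref{lem:skeleton}. We find that
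\[
\bigl(1-q\mu g^2\Gamma_0^{\,r}\bigr)\Gamma_\omega=\frac{q-r\Gamma_0}{\Gamma_0}\,\Gamma_\omega
\]
is a polynomial in $\Gamma_0^{-1}$, in the $\Gamma_{\omega'}$ with $\omega'<\omega$, and in the values at $y_0$ of the functions $(y\,d/dy)^i\Phi_{\omega'}$ with $\omega'\leq\omega$. These values are rational in $g$ and $\Gamma_0$, by (2) and because $\Phi$ is even when $q$ is odd.

For $|g|<g_c$ we have $|\mu y_0^2|=|\Gamma_0-1|<1/r$. So these values are holomorphic in that disc, and neither $\Gamma_0$ nor $q-r\Gamma_0$ vanishes there. Induction on $\omega$ completes the proof.
\end{proof}

\begin{remark}
For symmetric traceless tensors, $w$ may be taken to be the average of the $(r!)^q$ complete pairings. Lemma~\ref{lem:mu} then gives $\mu=(r!)^{1-r}$. For $r=5$, equation \eqref{eq:melonic} is the one found in \cite{CH}. Theorem~\ref{thm:main} concerns each order separately and makes no claim about the sum over $\omega$.
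\end{remark}

As an application, we obtain the convergence of the free energy at every order.

\begin{cor}
We have $\log Z=\sum_\omega N^{r-\omega}F_\omega(g)$, where each $F_\omega$ converges for $|g|<g_c$ and has a derivative that is rational in $g$ and $\Gamma_0$.
\end{cor}

\begin{proof}
We have $g\,\frac d{dg}\log Z=D(\Gamma-1)/q$, and $D$ is a rational function of $N$ of degree $r$. So $gF_\omega'$ is a finite linear combination of $\Gamma_0-1$ and the $\Gamma_{\omega'}$ with $0<\omega'\leq\omega$. All of these vanish at $g=0$, and the claim follows from Theorem~\ref{thm:main}(3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGK} D.~Benedetti, S.~Carrozza, R.~Gurau, M.~Kolanowski, The $1/N$ expansion of the symmetric traceless and the antisymmetric tensor models in rank three, Comm. Math. Phys. 371 (2019); arXiv:1712.00249.

\bibitem{BCTV} D.~Benedetti, S.~Carrozza, R.~Toriumi, G.~Valette, Multiple scaling limits of $U(N)^2\times O(D)$ multi-matrix models, Ann. Inst. Henri Poincar\'e D 9 (2022).

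\bibitem{BGRR} V.~Bonzom, R.~Gurau, A.~Riello, V.~Rivasseau, Critical behavior of colored tensor models in the large $N$ limit, Nuclear Phys. B 853 (2011).

\bibitem{BNT} V.~Bonzom, V.~Nador, A.~Tanasa, Double scaling limit for the $O(N)^3$-invariant tensor model, J. Phys. A 55 (2022).

\bibitem{Br} R.~Brauer, On algebras which are connected with the semisimple continuous groups, Ann. of Math. 38 (1937).

\bibitem{BGH} D.~Bulgakova, Y.~Goncharov, T.~Helpin, Construction of the traceless projection of tensors via the Brauer algebra, preprint (2022).

\bibitem{C} S.~Carrozza, Large $N$ limit of irreducible tensor models: $O(N)$ rank-$3$ tensors with mixed permutation symmetry, J. High Energy Phys. (2018); arXiv:1803.02496.

\bibitem{CH} S.~Carrozza, S.~Harribey, Melonic large $N$ limit of $5$-index irreducible random tensors, Comm. Math. Phys. 390 (2022); arXiv:2104.03665.

\bibitem{CJT} J.~M.~Cornwall, R.~Jackiw, E.~Tomboulis, Effective action for composite operators, Phys. Rev. D 10 (1974).

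\bibitem{DHS} R.~Dipper, J.~Hu, F.~Stoll, Symmetrizers and antisymmetrizers for the BMW algebra, arXiv preprint (2011).

\bibitem{FT} \'E.~Fusy, A.~Tanasa, Asymptotic expansion of the multi-orientable random tensor model, Electron. J. Combin. 22 (2015).

\bibitem{GS} R.~Gurau, G.~Schaeffer, Regular colored graphs of positive degree, Ann. Inst. Henri Poincar\'e D 3 (2016); arXiv:1307.5279.

\bibitem{KT} I.~R.~Klebanov, G.~Tarnopolsky, On large $N$ limit of symmetric traceless tensor models, J. High Energy Phys. (2017); arXiv:1706.00839.

\bibitem{LEC} A.~Lempel, S.~Even, I.~Cederbaum, An algorithm for planarity testing of graphs, in: Theory of Graphs (Rome, 1966), Gordon and Breach, 1967.

\bibitem{MS} J.~A.~Mingo, R.~Speicher, Sharp bounds for sums associated to graphs of matrices, J. Funct. Anal. 262 (2012).

\bibitem{We} H.~Weyl, The Classical Groups, Princeton University Press, 1939.

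\end{thebibliography}
\end{document}
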